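\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{sit}[thm]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GL}{\operatorname{GL}}

\title[Non-unique $\Gm$-actions in positive characteristic]
{Smooth affine surfaces with non-unique $\Gm$-actions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flenner, Kaliman and Zaidenberg classified the $\mathbb C^*$-actions on smooth
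complex affine surfaces up to conjugation and inversion. We extend this
classification to algebraically closed fields of any characteristic $p\ne2$,
leaving aside only one explicit family, the special surfaces of Frobenius type.
The continuous families of actions persist, but two new series of surfaces with a
unique action appear. Accordingly, the Danilov-Gizatullin surfaces of index $d$
that are not Frobenius pullbacks form one isomorphism class unless $d=p^e+2$ or
$d=2p^e-1$ with $e\ge1$, in which case they form exactly two. In every
characteristic the action on a surface that is neither toric nor special is
unique. We also exhibit non-special surfaces with more than two conjugacy classes
of $\A^1$-fibrations, even over $\mathbb C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two $\Gm$-actions on a surface $V$ are called \emph{equivalent} if one is
conjugate in $\operatorname{Aut}(V)$ to the other or to its inverse. For smooth
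affine surfaces over $\mathbb C$ the equivalence classes were determined by
Flenner, Kaliman and Zaidenberg \cite{FKZ5}. We study the same problem over an
algebraically closed field $\kk$ of characteristic $p\ge0$. All actions are
effective, in the sense that their weights generate $\mathbb Z$. The letter $q$
always denotes a power $p^e>1$, so conditions involving $q$ do not arise if $p=0$.
The following result extends the uniqueness criterion of
\cite[Theorem 1.0.1]{FKZ5}; the notation is explained in Definition \ref{special}.

\begin{thm}\label{main}
Let $p\neq2$, and let $V$ be a smooth affine $\Gm$-surface which is not a special
surface of Frobenius type. Then $V$ has two non-equivalent $\Gm$-actions if and
only if it is isomorphic to one of the following surfaces:
\begin{enumerate}[(1)]
\item $\A^2$ or $\A^1\times\Gm$;\footnote{On the third smooth affine toric
surface, $\Gm^2$, all actions are conjugate under $\GL_2(\mathbb Z)$.}
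\item $V(m,n)$, where $m+n\ge4$ and the pair $\{m,n\}$ is neither of the form
$\{1,q+1\}$ nor of the form $\{q-1,q\}$;
\item $V(m,n,Q;\alpha,\beta)$, where $\deg Q\ge1$ and $mn>1$.
\end{enumerate}
\end{thm}

\begin{sit}\label{dpd}
A normal affine surface with a hyperbolic action has a \emph{DPD presentation}
$$
V=\Spec A_0[D_+,D_-],\qquad
A_0[D_+,D_-]_{\pm i}=H^0(C,\mathcal O_C(\lfloor iD_\pm\rfloor))\,u^{\pm i}\quad(i\ge0).
$$
Here $D_\pm$ are $\mathbb Q$-divisors with $D_++D_-\le0$ on the smooth curve
$C=\Spec A_0$. The action determines them up to the change
$D_\pm\mapsto D_\pm\pm\dv\varphi$. See \cite{FZ1}, and \cite{La} for arbitrary
fields.
\end{sit}

\begin{defi}\label{special}
Let $m,n\ge1$, let $Q\in\kk[z]$ be monic and squarefree, and let
$\alpha\ne\beta$ be elements of $\kk$ with $Q(\alpha)Q(\beta)\ne0$. The
\emph{special surface} $V(m,n,Q;\alpha,\beta)$ is $\Spec\kk[z][D_+,D_-]$, where
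$$
D_+=-\frac1n[\alpha],\qquad D_-=-\frac1m[\beta]-\dv Q .
$$
For $Q=1$ we denote it by $V(m,n)$. It is \emph{of Frobenius type} if $p$ divides
both $m$ and $n$. This is a property of the abstract surface, see \ref{frobinv}.
The pairs $\{1,q+1\}$ and $\{q-1,q\}$ are called \emph{exceptional}.
\end{defi}

Over $\mathbb C$ these are the special surfaces of \cite{FKZ5}, except that we
allow $m=n=1$. Theorem \ref{main} follows from the next two results, which list
all the actions.

\begin{thm}\label{nonspecial}
In any characteristic, a smooth affine $\Gm$-surface which is neither toric nor
special has only one $\Gm$-action up to equivalence.
\end{thm}

\begin{thm}\label{iso}
Let $p\ne2$, and assume that $V=V(m,n,Q;\alpha,\beta)$ is not of Frobenius type. Up
to equivariant isomorphism and inversion, the $\Gm$-surfaces abstractly isomorphic
to $V$ are precisely the following.
\begin{enumerate}[(a)]
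\item If $\deg Q\ge1$: the special surfaces $V(m,n,Q;\alpha',\beta')$, where
$\alpha'=\alpha$ if $n=1$ and $\beta'=\beta$ if $m=1$.
\item If $Q=1$ and $\{m,n\}$ is not exceptional: the surfaces $V(m',n')$ not of
Frobenius type such that $m'+n'=m+n$ and $\{m',n'\}$ is not exceptional.
\item If $Q=1$ and $\{m,n\}$ is exceptional: the surface $V$ alone.
\end{enumerate}
\end{thm}

Thus in case (3) of Theorem \ref{main} the actions depend on two parameters if
$m,n,\deg Q\ge2$, and on one parameter otherwise.

\begin{sit}\label{dgsit}
A \emph{Danilov-Gizatullin surface} of index $d\ge2$ is obtained by removing from a
Hirzebruch surface an ample section of self-intersection $d$. Equivalently, it is
a non-trivial $\mathcal O_{\PP^1}(-d)$-torsor, see e.g.\ \cite{Du}. Hence it is a
surface $V_f$ glued from two planes with coordinates $(\sigma,x)$ and
$(\xi,x^\vee)$ by
$$
\sigma=1/\xi,\quad x=f(\xi)+\xi^dx^\vee,\qquad
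0\ne f\in E_d:=\langle\xi,\xi^2,\dots,\xi^{d-1}\rangle .
$$
For $d=m+n$ and $f=\xi^n$ this is $V(m,n)$. We say that $f$ is \emph{of Frobenius
type} if $p\mid d$ and $f\in\kk[\xi^p]$, that is, if the torsor is a Frobenius
pullback. For $p\ne2$ put
$$
H_{q+2}=\langle\xi^2,\dots,\xi^q\rangle,\qquad
H_{2q-1}=\langle\xi^{q-1},\xi^q\rangle,\qquad H_d=0\ \text{ for all other } d.
$$
The first two cases overlap only for $p=3$, $d=5$, where they agree.
\end{sit}

\begin{thm}\label{dg}
Let $p\ne2$, and let $f_1,f_2\in E_d$ be nonzero, with $f_1$ not of Frobenius type.
Then $V_{f_1}\cong V_{f_2}$ if and only if $f_2$ is not of Frobenius type and $H_d$
contains either both or neither of $f_1,f_2$.
\end{thm}

Danilov and Gizatullin \cite{DG} proved that $V_f$ depends only on $d$ if $p=0$ or
if $p$ is large compared with $d$. They also found infinitely many isomorphism
types for $p=2$, $d=56$. These results, and an observation of Russell giving the
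same range of $p$, are discussed in the closing remarks of \cite{FKZ4}. The
argument there applies for $p>d-2$.\footnote{In the arXiv version the bound is
printed as $p\ge d-2$. By Theorem \ref{dg} equality must be excluded; for
instance, $V(1,4)\not\cong V(2,3)$ if $p=3$.}

For special surfaces of Frobenius type, and for special surfaces in characteristic
$2$, we reduce the classification to an orbit problem (Proposition \ref{criterion})
but do not solve it in general. Proposition \ref{frob} shows that the Frobenius
type cannot be admitted in Theorems \ref{main}, \ref{iso} and \ref{dg}.

The paper is organized as follows. Section 2 collects facts on completions, and
Section 3 proves Theorem \ref{nonspecial}. In Section 4 we show that isomorphisms
of special surfaces are governed by a group generated by shifts. The use of
presentations, shifts, their first motions and the correspondence fibration is
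taken from \cite{FKZ5}. The coefficients of the motions computed there can vanish
modulo $p$, so in Section 5 we argue differently: we work at a general point of an
orbit closure and study the constant vector fields tangent to it. For $p=0$ this
argument essentially ends with Lemma \ref{window}. Section 6 contains the proofs of
the remaining theorems. In Section 6.3 we show that the list of surfaces with more
than two classes of $\A^1$-fibrations in \cite[Theorem 1.0.1]{FKZ5} has to be
enlarged.

\section{Preliminaries}

In Sections 2--4 the characteristic is arbitrary.

\subsection{Standard zigzags and reversions}

\begin{sit}\label{fibers}
A degenerate fiber of a $\PP^1$-fibration on a smooth projective surface is a tree
of smooth rational curves. It contains a $(-1)$-curve, and a second one if the
first has multiplicity one. Two $(-1)$-curves in it which meet form the whole
fiber.
\end{sit}

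\begin{sit}\label{standard}
An SNC completion $\bar V$ of a smooth affine surface $V$ is \emph{standard} if its
boundary is a chain $C_0+\dots+C_N$ of rational curves with $N\ge2$,
$C_0^2=C_1^2=0$ and $C_i^2\le-2$ for $i\ge2$. Functions $x,y$ with polar divisors
$C_0,C_1$ define a birational morphism to $\PP^1\times\PP^1$ and determine
$\bar V$. We call them \emph{coordinates} of $\bar V$, and we normalize $x$ so that
it vanishes on $C_2,\dots,C_N$. The other components of $x^{-1}(0)$ are the
\emph{feathers}.

An inner elementary transformation blows up a node of the boundary on a $0$-curve
having two neighbors, and then contracts this curve. By such transformations the
pair of zero weights can be moved along the chain. When it reaches the other end we
obtain the \emph{reversion} of $\bar V$, whose last component is $C_0$. A
\emph{fibered modification} replaces $(x,y)$ by $(x,y+xg(x))$ with $g\in\kk[x]$. It
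does not change $\bar V\setminus(C_0\cup C_1)$. We use the following known results.
\begin{enumerate}[(a)]
\item Any two standard completions of $V$ are connected by a sequence of reversions
and fibered modifications. If they have the same fibration $x$, a single fibered
modification suffices. This is the main theorem of \cite{BD}, together with
\S\S2.2--2.3 there, and it holds over any field. (The completions in \cite{BD} have
$C_1^2=-1$. They differ from ours by an elementary transformation in the fiber
$C_0$.)
\item A birational transformation between standard chains which is dominated by a
chain is the identity or the reversion \cite[Proposition 3.4]{FKZ1}. This is a
statement about weighted graphs.
\end{enumerate}
\end{sit}

\begin{sit}\label{centered}
We call a completion $W$ \emph{centered} if its boundary is a chain of rational
curves
$$
B_++C_++C_\infty+C_-+B_-,\qquad C_\infty^2=0,\quad C_+^2+C_-^2\le-2,
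$$
where $B_\pm$ are possibly empty chains with weights $\le-2$. We identify centered
completions that differ by inner elementary transformations at $C_\infty$. The
curves $C_\pm$ are sections of the fibration $\psi:W\to\PP^1$ given by
$|C_\infty|$, which is the correspondence fibration of \cite{FKZ5}.

Making $C_+^2=0$ and moving the zeros to the left gives the \emph{left standard
completion} of $W$. In it $C_t=C_-$ and $C_{t+1}+\dots+C_N=B_-$, where $t-2$ is the
length of $B_+$. The open set $W\setminus(B_+\cup C_+\cup C_\infty)$ is not
affected, and the process can be inverted. The \emph{right} standard completion is
defined symmetrically; it is the reversion of the left one. All these
transformations are equivariant for any $\Gm$-action on one of the completions.
\end{sit}

\subsection{Equivariant completions}

\begin{sit}\label{equiv}
Let $V=\Spec A_0[D_+,D_-]$, and let $m_\pm(c)$ be the denominator of $D_\pm(c)$. The
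following facts are proved in \cite{FZ1,FKZ2} over $\mathbb C$. They are toric
computations, since near each $c\in C$ the surface is an \'etale base change of a
toric surface, and so they hold in any characteristic.

The surface $V$ is smooth if and only if, for every $c$, the number
$D_+(c)+D_-(c)$ equals $0$ or $-1/(m_+(c)m_-(c))$. In this case it has an
equivariant SNC completion with a $\PP^1$-fibration over the smooth completion
$\bar C$ of $C$. The fiber over $c\in C$ is a chain $B_+(c)+O(c)+B_-(c)$ joining two
disjoint sections $C_\pm$. The chain $B_\pm(c)$ has weights $\le-2$ and
discriminant $m_\pm(c)$, and it determines the fractional part $\{D_\pm(c)\}$. The
part $O(c)$ has one component if $D_+(c)+D_-(c)=0$, and two otherwise. The boundary
consists of $C_\pm$, the chains $B_\pm(c)$ and the smooth fibers over
$\bar C\setminus C$. Moreover
$C_+^2+C_-^2=\deg(\lfloor D_+\rfloor+\lfloor D_-\rfloor)$.

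Finally, let $v_\pm=\ord_{C_\pm}$. For $h\in\mathcal O(V)$ the numbers $-v_+(h)$ and
$v_-(h)$ are the largest and the smallest degree occurring in $h$.
\end{sit}

\section{Uniqueness for non-special surfaces}

\subsection{Reduction to Gizatullin surfaces}

Over $\mathbb C$ the next result goes back to \cite{Be} and \cite{FZ2}. We give a
proof valid in all characteristics.

\begin{prop}\label{reduction}
Let $\Lambda,\Lambda'$ be non-equivalent $\Gm$-actions on a smooth non-toric affine
surface $V=\Spec A$. Then $\Lambda$ is hyperbolic, and in its DPD presentation
$C\cong\A^1$ and each of $\{D_+\}$, $\{D_-\}$ is supported on at most one point.
\end{prop}

\begin{proof}
The two actions do not lie in a common linear algebraic group acting faithfully on
$V$, since its maximal tori would be one-dimensional and conjugate.

If $\Lambda$ is elliptic then $V\cong\A^2$, which is excluded. If it is parabolic
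then $V$ is a line bundle over an affine curve $C\not\cong\A^1,\Gm$. Every morphism
$\A^1\to C$ is constant, so $\Lambda'$ descends to $C$, where it acts trivially. Its
fixed points form a section, and translation by this section conjugates $\Lambda'$
to $\Lambda^{\pm1}$. Hence $\Lambda$, and likewise $\Lambda'$, is hyperbolic. We use
the notation of \ref{equiv} for $\Lambda$.

\smallskip
\noindent\emph{Claim. If $v_+$ is not $\Lambda'$-invariant, then $C\cong\A^1$ and
$\{D_+\}$ is supported on at most one point.}
\smallskip

Consider any SNC completion whose boundary $D$ contains $C_+$. For $c\in C_+$ let
$\Gamma_c$ be the (possibly empty) connected component of $D-C_+$ through $c$.
Blowups on $D$ preserve the discriminant of $\Gamma_c$, the property of being
negative definite, and the relation $\Gamma_c=\Gamma_{c'}\neq\emptyset$ for
$c\ne c'$. So these do not depend on the completion. By \ref{equiv} the points of
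$\bar C\setminus C$ share one component $\Gamma_c$, which is not negative definite,
while for $c\in C$ the discriminant is $m_+(c)$.

Now start with a $\Lambda'$-equivariant SNC completion and blow up the successive
centers of $v_+$ until $C_+$ appears. As $v_+$ is not invariant, some center is not
fixed by $\Lambda'$. The first such center is a smooth point of the boundary. Hence
$C_+$ is rational, at most two $\Gamma_c$ are non-empty, and these are distinct. The
claim follows. The same holds for $v_-$.

It remains to show that neither valuation is $\Lambda'$-invariant. If both are, then
$\Lambda'$ preserves all $A_{\ge i}$ and $A_{\le i}$ and so commutes with $\Lambda$,
which is impossible. Suppose that $v_-$ is invariant and $v_+$ is not. By the claim
we may assume that $A_0=\kk[z]$ and $D_+=-\frac es[0]$ with $e,s$ coprime. Put
$x=z^eu^s$. Then $A_{>0}$ is the radical of $xA_{\ge0}$, and
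$A\subseteq A_{\ge0}[1/x]=\kk[x^{\pm1},y]$ for a monomial $y$. Both actions preserve
$A_{\ge0}$ and $A_{>0}$, so they act on $\kk[x^{\pm1},y]$. They do so by maps
$(x,y)\mapsto(\lambda x,\mu y+g(x))$, where $g$ involves a fixed finite set of powers
of $x$. Hence they generate a linear algebraic group preserving $A$, a
contradiction.
\end{proof}

\begin{sit}\label{types}
Let $V$ be smooth and non-toric, with a presentation as in Proposition
\ref{reduction}. The supports of $\{D_\pm\}$ and $D_++D_-$ together contain at least
two points, since $V$ is not toric. By the smoothness criterion, either $V$ is
special, or we may assume that
\begin{equation}\label{N}
D_+=d_+[0],\qquad D_-=d_-[0]-\dv Q,\qquad d_\pm\notin\mathbb Z,
\end{equation}
where $Q$ is squarefree of degree $r\ge1$, $Q(0)\ne0$ and $-1<d_++d_-\le0$. In both
cases the completion in \ref{equiv} is centered. In particular $V$ has an
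equivariant standard completion.
\end{sit}

\subsection{Surfaces with one fractional point}

Let $V$ be given by \eqref{N}. Call a centered completion of $V$ \emph{adapted} if
$B_\pm$ have the weights of $B_\pm(0)$ and if, in a suitable coordinate on the base
with $\psi(C_\infty)=\infty$, both chains lie over $0$ and the other degenerate
fibers lie exactly over the roots of $Q$. The next lemma is a form of the matching
principle of \cite[\S3]{FKZ5}.

\begin{lem}\label{adapted}
Every standard completion of $V$ is the left or right standard completion of an
adapted one.
\end{lem}

\begin{proof}
The completion in \ref{equiv} is adapted. Let $W$ be any adapted completion. Apply a
fibered modification to its left standard completion and move the zeros back,
obtaining a centered completion $\tilde W$ with the same weights. By
\ref{standard}(a) and symmetry it suffices to show that $\tilde W$ is adapted.

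The two completions share the open set $U=W\setminus(B_+\cup C_+\cup C_\infty)$, and
we identify their bases by means of $C_-$. Since $V$ is affine, a degenerate fiber
without boundary components consists of two $(-1)$-curves, one of which lies in $U$
and meets $C_-$. Let $F_1,\dots,F_r\subseteq U$ be these curves for $W$. They are
fiber components in $\tilde W$ as well.

Define the \emph{excess} of a fiber over $\A^1$ as the number of its non-boundary
components minus one. The total excess is the Picard number minus $2$ minus the
lengths of $B_\pm$. So it is the same as for the completion in \ref{equiv}, where it
is at most $r+1$.

Suppose that $\tilde B_+$ lies over $c\ne0$. The fibers of $\tilde W$ over $0$, over
$c$ and over the roots of $Q$ are degenerate, and each has a non-boundary component
meeting one of the two sections. By \ref{fibers} each has excess $\ge1$. Hence $c$ is
a root of $Q$, and its fiber has excess $1$. The curve $F_i$ in this fiber is disjoint
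from $\tilde B_+$, so it meets the other non-boundary component. By \ref{fibers} the
latter is a $(-1)$-curve, and then the two form the whole fiber. This is a
contradiction, so $c=0$.

Any further degenerate fiber of $\tilde W$ would contain a $(-1)$-curve in $U$ meeting
$C_-$, and so would give a further degenerate fiber of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonspecial}]
Suppose that $V$ has a second, non-equivalent action $\Lambda'$. By \ref{reduction}
and \ref{types} the first action is given by \eqref{N}, and $\Lambda'$ has an
equivariant standard completion. By Lemma \ref{adapted}, $\Lambda'$ acts on an adapted
completion $W$. It fixes $0$, $\infty$ and the roots of $Q$ in the base, so $\psi|V$ is
its quotient map. As $B_\pm$ contain no $(-1)$-curves, $W$ is the completion
\ref{equiv} for $\Lambda'$, possibly after inversion. Therefore the divisors $D'_\pm$
of $\Lambda'$ satisfy $\{D'_\pm\}=\{D_\pm\}$, and $D'_++D'_-=D_++D_-$ outside $0$. At
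$0$ both sums lie in $]-1,0]$, so they agree there too. Thus the two actions are
equivalent, a contradiction.
\end{proof}

\section{Presentations and shifts}

We fix $m,n,Q$ as in Definition \ref{special} and put $d=m+n$.

\subsection{Presentations}

\begin{sit}\label{pres}
A \emph{presentation} is a point of the affine space
$$
\cP=\Big\{(a,b):\ a=\sum_{i<n}a_i\sigma^i,\ \ b=\sum_{i<m}b_i\tau^i\Big\}.
$$
We write $\alpha=a_0$, $\beta=b_0$ and $\hat a(\xi)=\xi^na(1/\xi)$. In
$\PP^1\times\PP^1$ with coordinates $(\xi,z)$ let $C_+=\{\xi=\infty\}$,
$C_-=\{\xi=0\}$, $C_\infty=\{z=\infty\}$, and put
$$
\sigma=1/\xi,\qquad \eta=Q(z)/\xi,\qquad \tau=1/\eta .
$$
Blow up the roots of $Q$ on $C_-$. Then $(\sigma,z)$ and $(\tau,z)$ are local
coordinates along $C_+\setminus C_\infty$ and $C_-\setminus C_\infty$. Next blow up $n$
times along the germ $z=a(\sigma)$ at $\sigma=0$, and $m$ times along the germ
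$z=b(\tau)$ at $\tau=0$. In each of these two sequences the exceptional curves other
than the last form a chain of $(-2)$-curves, denoted $B_+$ and $B_-$ respectively. Let
$W(a,b)$ be the resulting surface and $V(a,b)$ the complement of
$B_++C_++C_\infty+C_-+B_-$.

The part $\xi\ne0$ of $V(a,b)$ is a plane with coordinates $(\sigma,x)$, where
\begin{equation}\label{x}
x=\frac{z-a(\sigma)}{\sigma^n}=\xi^nz-\hat a(\xi).
\end{equation}
Up to elementary transformations at $C_\infty$ the construction is symmetric under
$(\xi,\sigma,n,a)\leftrightarrow(\eta,\tau,m,b)$. We mark objects obtained by this
symmetry with ${}^\vee$.

If $a$ is a constant root of $Q$, then the proper transform of the line $z=a$ is a
complete curve in $V(a,b)$. There is likewise a complete curve if $b$ is a constant
root of $Q$, or if $a=b$ is constant. For all other constant presentations
$W(\alpha,\beta)$ is the completion \ref{equiv} of $V(m,n,Q;\alpha,\beta)$, with
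$u=\xi$. If $Q=1$ then $V(a,b)=V_f$ with $f=\xi^nb(\xi)-\hat a(\xi)$.
\end{sit}

\begin{lem}\label{coord}
If $V(a,b)$ is affine, then the left standard completion of $W(a,b)$ has coordinates
$(x,\sigma x)$.
\end{lem}

\begin{proof}
Starting with $C_+$, contract all curves of $B_++C_+$ except the leftmost one, $C_0$.
Then $C_0^2=-1$ and $C_\infty^2=n-1$. Blow up $n$ times the right-hand node on
$C_\infty$. Along the $i$th exceptional curve $\ord\xi=1$ and $\ord z=-i$; call the
last one $C_1$. Contracting $C_\infty$ gives a standard completion, which is the left
one by \ref{standard}(b). Along $C_0$ we have $\ord\sigma=1$ and
$\ord(z-a(\sigma))=n-1$. By \eqref{x} the polar divisors of $x$ and
$\sigma x=\xi^{n-1}z-\hat a(\xi)/\xi$ are therefore $C_0$ and $C_1$.
\end{proof}

\subsection{Actions of shifts on presentations}

\begin{lem}\label{shift}
For $g\in\kk[T]$ the map $(\sigma,x)\mapsto(\tilde\sigma,x)$, where
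$\tilde\sigma=\sigma+g(x)$, extends to an isomorphism
$V(a,b)\to V(\tilde a,\tilde b)$ with $\tilde b(0)=b(0)$. This defines a polynomial
action of the additive group $\kk[T]$ on $\cP$. If $n=1$ then $\tilde a=a$.
\end{lem}

\begin{proof}
Put $\tilde\xi=1/\tilde\sigma=\xi/(1+\xi g(x))$. By \eqref{x} this series in $\xi$ is
independent of $z$ modulo $\xi^{n+1}$. So there is a unique polynomial $\tilde a$ of
degree $<n$ with
$$
\tilde\xi^{\,n}\,\tilde a(1/\tilde\xi)\equiv\hat a(\xi)\pmod{\xi^{n+1}},
$$
and $\tilde a=a$ if $n=1$. Equivalently,
$\tilde z:=x\tilde\sigma^n+\tilde a(\tilde\sigma)$ is regular along the line
$\{\xi=0,\,z\ne\infty\}$ and equals $z$ on it. Thus
$(\xi,z)\mapsto(\tilde\xi,\tilde z)$ is a local isomorphism along this line and fixes
it pointwise. It lifts to the blowup of the roots of $Q$, and there
$\tilde\tau\equiv\tau\pmod{\tau^2}$. Hence it takes the germ $z=b(\tau)$ to a germ
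$\tilde z=\tilde b(\tilde\tau)+O(\tilde\tau^m)$ with $\tilde b(0)=b(0)$, and it lifts to
the remaining $m$ blowups. On the plane $\xi\ne0$ the map is an isomorphism by
definition. The coefficients of $\tilde a,\tilde b$ are polynomials in those of
$a,b,g$, and the group law follows from the uniqueness of $\tilde a$.
\end{proof}

\begin{sit}\label{group}
We call these transformations of $\cP$ \emph{shifts}, and the symmetric ones
\emph{backward shifts}. Let $G$ be the group they generate.

If $Q(\beta)\ne0$, the germ $z=b(\tau)$ can be written as
$z=z(\xi)=\beta+\sum_{v\geq 1} z_v\xi^v$, where $z_v-Q(\beta)^{-v}b_v$ depends only on
$b_0,\dots,b_{v-1}$. The restriction of $x$ to this germ gives
$$
f=\sum_{i=1}^{d-1}t_i\xi^i\equiv\xi^nz(\xi)-\hat a(\xi)\pmod{\xi^d}.
$$
Thus $t_i=-a_{n-i}$ for $i<n$, $t_n=\beta-\alpha$ and $t_{n+v}=z_v$. So $(f,\beta)$ is a
coordinate system on $\{Q(\beta)\ne0\}\subseteq\cP$. A shift fixes $\beta$ and acts on
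$f$ by
\begin{equation}\label{act}
\tilde f\left(\frac{\xi}{1+\xi g(f(\xi))}\right)\equiv f(\xi)\pmod{\xi^d}.
\end{equation}
Backward shifts act in the same way on the coordinates $(f^\vee(\eta),\alpha)$ of
$\{Q(\alpha)\ne0\}$.

If $Q=1$ then $f^\vee(\eta)=-\eta^df(1/\eta)$, so $G$ acts on $E_d$ independently of the
splitting $d=m+n$. In this case we work on $E_d$, and we enlarge $G$ by the scalars,
which do not change the isomorphism type of $V_f$. Under the identification
$E_d=H^1(\PP^1,\mathcal O(-d))$, the shifts and backward shifts with constant $g$ are
the two standard unipotent subgroups of $\operatorname{SL}_2$. Hence $G$ contains the
image of $\GL_2$, and in particular the map $f(\xi)\mapsto f^\vee(\xi)$.
\end{sit}

\subsection{An isomorphism criterion}

\begin{prop}\label{criterion}
\begin{enumerate}[(a)]
\item For nonzero $f_1,f_2\in E_d$ we have $V_{f_1}\cong V_{f_2}$ if and only if
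$f_2\in Gf_1$.
\item Up to equivariant isomorphism and inversion, the $\Gm$-surfaces isomorphic to
$V(m,n,Q;\alpha,\beta)$ are the following: for $\deg Q\ge1$, the surfaces
$V(m,n,Q;\alpha',\beta')$ with $(\alpha',\beta')\in G(\alpha,\beta)$; for $Q=1$, the
surfaces $V(d-n',n')$ with $\xi^{n'}\in G\xi^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Points of one orbit give isomorphic surfaces. By Lemmas \ref{coord} and \ref{shift}, a
fibered modification of the left (right) standard completion of $W(a,b)$ amounts to a
shift (backward shift). Hence by \ref{standard}(a) every standard completion of an
affine surface $V(a,b)$ is isomorphic to the left or right standard completion of a
presentation in the same orbit.

(a) We may assume that $d>2$. The right standard completion for $f$ is the left one
for $f^\vee\in Gf$. So we may suppose that the left standard completions for $f_1$ and
$f_2$ are isomorphic. The isomorphism has the form
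$(x,y)\mapsto(\lambda x,\mu y+\nu)$, where $y=\sigma x$. The fiber $x^{-1}(0)$ in $V_f$
has two components, namely the line $x=0$ of the first chart and the line $\xi=0$ of
the second. By \ref{dgsit}, $c=0$ is the only value for which $(y-c)/x$ restricts to a
non-constant function on one of them. Hence $\nu=0$, the isomorphism rescales $\sigma$
and $x$, and $f_2\in\GL_2\cdot f_1$.

(b) A special surface is not toric, as its Picard group has rank $\deg Q+1$. By
\ref{reduction} and \ref{types} any action on it has an equivariant standard
completion. So it acts on $W(a,b)$ for some $(a,b)$ in the orbit, and it descends to
$\PP^1\times\PP^1$. After a translation of $z$ it has the form
$(\xi,z)\mapsto(\lambda^j\xi,\lambda^iz)$. All centers of blowups are fixed.

If $i=0$ then $j=\pm1$ and $a,b$ are constant, as required. Let $i\ne0$. Then $Q=z$ or
$Q=1$, and each of $a,b$ is zero or a monomial. If $Q=z$, both are nonzero by
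\ref{pres}, since $V(a,b)$ is affine. Then $i=-j\deg a=(j-i)\deg b$, so $j\ne0$ and
$0>-\deg a=(1+\deg a)\deg b$, which is absurd. If $Q=1$, then $a\ne0$ gives
$i=-j\deg a$, and $b\ne0$ gives $i=j\deg b$. So exactly one of $a,b$ is nonzero, and $f$
is a multiple of some $\xi^{n'}$. The action is the $j$th power of the standard action
on $V(d-n',n')$, and $j=\pm1$ by effectiveness.
\end{proof}

\begin{sit}\label{frobinv}
By \eqref{act} the elements of Frobenius type form a $G$-invariant subset of $E_d$. So
Proposition \ref{criterion} shows that being of Frobenius type is invariant under
abstract isomorphisms.
\end{sit}

\section{Orbit closures}

In this section $p\ne2$.

\subsection{Infinitesimal shifts}

\begin{sit}\label{closure}
An orbit of $G$ is a directed union of images of irreducible varieties. So its closure
$Z$ is irreducible, and the orbit contains a dense open subset of $Z$. In particular,
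\emph{two orbits with the same closure coincide}. A vector field is called
\emph{tangent} if it is tangent to $Z$ at its general points.

By \eqref{act} the shifts $g=\lambda T^j$ give the tangent fields
\begin{equation}\label{delta}
\delta_j=\xi^2f^jf'\bmod\xi^d,\qquad j\ge0 .
\end{equation}
Here and below a polynomial in $\xi$ stands for the vector field which varies $f$ by
this polynomial and fixes $\beta$. Polynomials in $\eta$ refer in the same way to
$(f^\vee,\alpha)$. If $k=\ord f$ is not divisible by $p$, then the shift
$g=\lambda T^j$ satisfies
\begin{equation}\label{first}
\tilde f=f+k\lambda t_k^{j+1}\xi^{k+1+jk}+\text{higher powers of }\xi .
\end{equation}
In particular, shifts act transitively on the polynomials $f$ with a given $t_1\ne0$.

We also need to pass from $f$ to $b$. Varying the relations $z=b(\tau)$,
$\xi=\tau Q(z)$ at fixed $\xi$ gives $\delta b\,d\tau/\tau=\delta z\,d\xi/\xi$. Taking
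residues we get
\begin{equation}\label{res}
\delta b_v=[\xi^v]\big(Q(z(\xi))^v\,\delta z(\xi)\big),
\end{equation}
where $[\xi^v]$ denotes the coefficient of $\xi^v$.
\end{sit}

\begin{sit}\label{setup}
Until the end of Section 5 we are in one of the following situations.
\begin{enumerate}
\item[(A)] $Q=1$, and $Z\subseteq E_d$ is the orbit closure of a nonzero element not of
Frobenius type.
\item[(B)] $\deg Q\ge1$, $m,n\ge2$, $p\nmid n$, and $Z\subseteq\cP$ is the orbit closure
of a constant presentation $(\alpha,\beta)$ as in Definition \ref{special}.
\end{enumerate}
Let $k,l,k',l'$ be the orders of $f$, $f^\vee$, $\xi\,df/d\xi$, $\eta\,df^\vee/d\eta$ at a
general point of $Z$. We claim that
\begin{equation}\label{start}
k'\le d-l,\qquad l'\le d-k .
\end{equation}
In case (A), $Z$ is invariant under $f\mapsto f^\vee$, so it contains an element with
nonzero derivative. Moreover $\deg f\le d-l$ on $Z$. This gives \eqref{start}. In case
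(B), the initial point has $f=(\beta-\alpha)\xi^n$ and
$\delta_0=n(\beta-\alpha)\xi^{n+1}\ne0$. Hence $b_1\ne0$, and so $z_1\neq0$, at a
general point. Thus $k\le k'\le n$, $l\le m-1$ and $l'\le m$, which again gives
\eqref{start}. In case (B) we put $h=m-l\ge1$, so that $\deg b\le h$ on $Z$.

Let $\cC$ (resp.\ $\cC^\vee$) be the set of all $N$ with $1\le N<d$ such that the constant
field $\xi^N$ (resp.\ $\eta^N$) is tangent. The two sides may be interchanged in case
(A), and also in case (B) if $p\nmid m$.
\end{sit}

\subsection{Constant tangent fields}

In this subsection we assume that $k,l\ge2$. Put $K=d-k$ and
$$
M=\Big\{N:\ k\le N<d,\ \ \tbinom{N-1}{k-1}\ne0\text{ in }\kk\Big\}.
$$
This is the set of exponents occurring in $\eta^k(1-\eta)^{-k}\bmod\eta^d$.

\begin{lem}\label{window}
\begin{enumerate}[(a)]
\item We have $k=l$ and $K=k'+1+jk$ for some $j\ge0$. No element of $\cC^\vee$ exceeds $K$.
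\item $M\subseteq\cC^\vee$. If $p\nmid k$, then in the coordinates $(f^\vee,\alpha)$ the
variety $Z$ is invariant under translation by the span of the $\eta^N$, $N\in M$.
\item We have $p>0$, $p\mid K$ and $K\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At a general point of $Z$ no tangent vector fixing $\beta$ has
$d-l<\ord\delta f<d$. In case (A) this holds since $\deg f\le d-l$. In case (B) such a
vector would have $h<\ord\delta b<m$. The order of $\delta_j$ is $k'+1+jk$, as long as
this number is less than $d$. By \eqref{start} this progression starts at a number
$\le d-l+1$, and it avoids the $l-1$ integers $d-l+1,\dots,d-1$. Hence $k\ge l$.
Symmetrically $l\ge k$. So $k=l$, and the progression contains $K$. The last assertion
is the symmetric form of the first sentence.

(b) Take $j$ as in (a). The field $\delta_j$ has order $K$. In case (A) it is therefore a
nonzero multiple of $\xi^K$. In case (B) we have $K=n+h>n$, so it fixes $a$ and varies
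only the coefficient $b_h$ of $b$. In both cases it is a nonzero multiple of $\eta^k$.
If $p\nmid k$, the same reasoning applied to \eqref{first} shows that a general orbit of
the shifts $\lambda T^j$ is a full line in the direction $\eta^k$.

The backward shifts with constant $g=\lambda$ act linearly, by
$f^\vee(\eta)\mapsto f^\vee(\eta/(1-\lambda\eta))$. They preserve the space of constant
tangent fields, and also the space of directions along which $Z$ is invariant. They
send $\eta^k$ to $\sum_N\binom{N-1}{k-1}\lambda^{N-k}\eta^N$, and (b) follows.

(c) By (a) and (b), $\binom{s}{k-1}=0$ in $\kk$ for $s=K,\dots,K+k-2$. Taking successive
differences gives $\binom Ki=0$ for $1\le i\le k-1$. Hence $K=0$ in $\kk$ and
$\binom{K-1}{k-1}=\pm1$.
\end{proof}

In case (A) the divisibility $p\mid K$ corresponds to Russell's observation in
\cite{FKZ4}.

\begin{lem}\label{prime}
$p\nmid k$.
\end{lem}

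\begin{proof}
Suppose that $p\mid k$. By Lemma \ref{window}, $p\mid d$ and $k'\equiv-1\pmod p$. In case
(A) the coefficient $t_{k'-1}$ vanishes on $Z$, since $p\nmid k'-1$. But its derivative
along the tangent field $\delta_0^\vee$ is $(d-k')t_{k'}\ne0$, a contradiction.

In case (B) we have $p\nmid m$, so the sides may be interchanged, and $M\subseteq\cC$. As
$p$ is odd we may assume that $m\not\equiv1\pmod p$. Then
$\delta_0^\vee\beta=(m-1)b_1\ne0$. So $\beta$ is not constant on $Z$, and
$Q'(\beta)\ne0$ at a general point. The tangent field $\xi^K$ has $\delta z=\xi^h$. Since
$b_{h+v}=0$ on $Z$ for $1\le v<k$, \eqref{res} gives
\begin{equation}\label{vanish}
[\xi^v]\,Q(z(\xi))^{h+v}=0\quad\text{on }Z,\qquad 1\le v<k .
\end{equation}
The $(k-1)$st difference of $\binom{s}{k-1}$ equals $1$. Hence $m-v\in M$ for some $v$
with $0\le v<k$. All elements of $M$ are divisible by $p$, so
$v\equiv m\not\equiv0\pmod p$. Thus $v\ge1$, and
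$\eta^{m-v}=-\partial/\partial b_v$ is tangent. Applying it to \eqref{vanish} gives
$(h+v)Q'(\beta)=0$. This is impossible, since $h+v\equiv2m\pmod p$.
\end{proof}

\begin{lem}\label{two}
Either $(k,K)=(q-1,q)$ or $(k,K)=(2,q)$ for some $q$. If $k=2$, then $\cC^\vee$ contains
every number $1+cp^e<d$ with $c\ge2$, $p\nmid c$ and $e\ge0$.
\end{lem}

\begin{proof}
By Lemmas \ref{window} and \ref{prime}, $K=Jk+1$ with $J\ge1$. Let $w$ be in the span of
the $\eta^N$, $N\in M$. Translating $\delta_i^\vee$ by $\lambda w$ gives a tangent field
for every $\lambda$. Its coefficient of $\lambda^{i+1}$ is the constant field
$\eta^2w^iw'$, which is thus tangent. Take $w=u\eta^k+v\eta^N$ with $N\in M$, $N>k$. The
coefficient of each monomial in $u,v$ is tangent. The coefficient of $u^iv$ is
$(N+ik)\eta^{N+ik+1}$. So by Lemma \ref{window}(a),
\begin{equation}\label{rule}
N\in M,\ N>k,\ i\ge0,\ K\le N+ik\le K+k-2\quad\Longrightarrow\quad p\mid N+ik .
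\end{equation}

Let $k\ge3$. Applying \eqref{rule} with $N=k+2$, $i=J-1$ shows that $k+2\notin M$. That
is, $\binom{k+1}2=0$ in $\kk$, and so $p\mid k+1$. Let $\pi$ be the exact power of $p$
dividing $k+1$. From
$$
(1-\eta)^{-k}=(1-\eta)(1-\eta^\pi)^{-(k+1)/\pi}
$$
we see that each of $k+\pi$ and $k+\pi+1$ lies in $M$ if it is less than $d$. If
$\pi<k$, then $N=k+\pi$, $i=J-1$ give $N+ik=K-1+\pi$, contrary to \eqref{rule}. So
$\pi=k+1$. If $J\ge2$, then $N=2k+2$, $i=J-2$ give $N+ik=K+1$, again contrary to
\eqref{rule}. Hence $J=1$ and $K=k+1=\pi$.

Let $k=2$, so that $2,3\in M$. Write $\pi=p^e$ and $c=2s+\varepsilon$ with
$\varepsilon\in\{0,1\}$. Take $w=u\eta^2+v\eta^3$ and $i+1=s\pi$. Computing over
$\mathbb Z$, the coefficient of $u^{(s-\varepsilon)\pi}v^{\varepsilon\pi}$ in
$\eta^2w^iw'$ is $\frac cs\binom{s\pi}{\varepsilon\pi}\eta^{1+c\pi}$. The numerical
factor is $2$ for $\varepsilon=0$, and it is
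$c\binom{s\pi-1}{\pi-1}\equiv c\pmod p$ for $\varepsilon=1$. Hence
$1+c\pi\in\cC^\vee$. Since $K+1\notin\cC^\vee$, the number $K$ is a power of $p$.
\end{proof}

\subsection{The Danilov-Gizatullin case}

\begin{prop}\label{caseA}
The subspace $H_d$ is $G$-invariant. In case (A) either $Z=E_d$ or $Z=H_d$.
\end{prop}

\begin{proof}
Since $H_d^\vee=H_d$, it is enough to check invariance under shifts. These preserve
$\ord f$. Let $d=2q-1$ and $f\in H_d$. The non-constant terms of $g$ affect \eqref{act}
only in orders $\ge2(q-1)+1=d$. A constant shift sends $\xi^{q-1}$ to
$\xi^{q-1}-\lambda\xi^q$ and fixes $\xi^q$.

Let $d=q+2$ and $\ord f\ge2$. With $\tilde\sigma=\sigma+g(f)$ we have
$$
\tilde t_{q+1}=-\operatorname{Res}_{\xi=0}f\tilde\sigma^q\,d\tilde\sigma
=t_{q+1}-\operatorname{Res}_{\xi=0}\sigma^qfg'(f)\,df,
$$
because $fg(f)^q\,d\tilde\sigma$ is regular. With indeterminate coefficients over
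$\mathbb Z$ we have $\operatorname{Res}\sigma^qf^j\,df=\frac q{j+1}[\xi^q]f^{j+1}$. This
is divisible by $p$ if $q\nmid j+1$, and it is zero otherwise since then
$\ord f^{j+1}>q$. So $\tilde t_{q+1}=t_{q+1}$, and $H_d$ is invariant.

In case (A) we have $k=l$. If $k=1$ then $Z=E_d$ by \eqref{first}, as $G$ contains the
scalars. Otherwise Lemma \ref{two} gives
$Z\subseteq\langle\xi^k,\dots,\xi^K\rangle=H_d$. For equality it suffices to show that
$\cC^\vee$ contains $k,\dots,K$. For $(k,K)=(q-1,q)$ this holds since $k,K\in M$. For
$(k,K)=(2,q)$, Lemma \ref{two} leaves only the numbers $N=1+p^e$ with $1<p^e<q$. For
these $d-N=1+(q/p^e-1)p^e$ lies in $\cC^\vee$. As $Z$ is invariant under
$f\mapsto f^\vee$, so does $N$.
\end{proof}

\subsection{The remaining special surfaces}

\begin{prop}\label{caseB}
In case (B) we have $Z=\cP$.
\end{prop}

\begin{proof}
Suppose that $k,l\ge2$, so that Lemma \ref{two} applies. Note that if $m\in\cC^\vee$, then
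$\beta$ is not constant on $Z$, and so $Q'(\beta)z_1\ne0$ at a general point.

Assume first that $p\nmid h+1$. This covers the case $(k,K)=(q-1,q)$, where $n\ge k$ and
$m>k$ force $m=K$ and $h=1$. In that case $m\in M$. If $k=2$ then $m-1=h+1$, and again
$m\in M$. The field $\delta_j$ of order $K$ is
$$
\delta_j=kt_k^{j+1}\xi^K+Kt_k^jt_{k+1}\xi^{K+1}+\cdots=kt_k^{j+1}\xi^K+O(\xi^{K+2}).
$$
By \eqref{res},
$\delta_jb_{h+1}=kt_k^{j+1}(h+1)Q(\beta)^hQ'(\beta)z_1\ne0$. But $b_{h+1}=0$ on $Z$, a
contradiction.

It remains to treat $k=2$ with $p\mid m-1$. Since $(m-1)+(n-1)=q$, we can write
$m-1=c\pi$ and $n-1=c'\pi$, where $\pi<q$ is a power of $p$, $p\nmid cc'$ and
$c+c'\ge3$. As $p\nmid m$ the sides may be interchanged, so we may assume that $c\ge2$.
By Lemma \ref{two} and its symmetric form, $m=1+c\pi\in\cC^\vee$ and
$N=1+(q/\pi-1)\pi\in\cC$. The field $\xi^N$ has $\delta z=\xi^{(c-1)\pi}$. By \eqref{res},
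$$
\delta b_{m-1}=[\xi^\pi]\,Q(z(\xi))^{c\pi}=\big(cQ(\beta)^{c-1}Q'(\beta)z_1\big)^\pi\ne0 .
$$
But $b_{m-1}=0$ on $Z$, again a contradiction.

Thus $k=1$ or $l=1$. If $k=1$, then by \eqref{first} $Z$ is invariant under translation in
all coordinates of $\cP$ other than $a_{n-1}$ and $b_0$. In particular $l=1$.
Symmetrically, $l=1$ gives invariance in all coordinates other than $b_{m-1}$ and $a_0$,
and hence $k=1$. Since $m,n\ge2$, these two statements together give $Z=\cP$.
\end{proof}

\section{Applications}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{dg}]
Let $f\ne0$ be not of Frobenius type. By Proposition \ref{caseA} its orbit closure is
$H_d$ if $f\in H_d$, and $E_d$ otherwise. Now apply \ref{closure}, Proposition
\ref{criterion}(a) and \ref{frobinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Parts (b) and (c) follow from Proposition \ref{criterion} and Theorem \ref{dg}, applied
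to monomials. For (a), by Proposition \ref{criterion}(b) and \ref{closure} it suffices to
find the orbit closure $Z$ of $(\alpha,\beta)$. If $m,n\ge2$, we may assume by symmetry
that $p\nmid n$, and then $Z=\cP$ by Proposition \ref{caseB}. If $n=1$ then $a_0$ is
$G$-invariant by Lemma \ref{shift}, and likewise $b_0$ is invariant if $m=1$. This
settles the case $m=n=1$.

Finally let $n=1<m$. Then $\ord f=1$, so by \eqref{first} $Z$ is invariant under
translation in $b_1,\dots,b_{m-1}$. Hence $\ord f^\vee=1$ at a general point, and $Z$ is
invariant under translation in $b_0$ as well. So $Z=\{a_0=\alpha\}$. The case $m=1<n$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $\A^2$ and on $\A^1\times\Gm$ the actions with weights $(1,0)$ and $(1,1)$ are not
equivalent. On $\Gm^2$ every action is given by a primitive lattice vector, so it is
unique. By Theorem \ref{nonspecial} it remains to consider special surfaces, to which we
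apply Theorem \ref{iso}. The equivalence class of the action determines $\{m,n\}$, and it
determines the support of $D_++D_-$ up to an affine map.

If $\deg Q\ge1$, this support has at least three points. So there are infinitely many
classes if $mn>1$, and there is one if $m=n=1$.

Let $Q=1$. For $d\le3$, and for exceptional pairs, there is one class. Let $d\ge4$. If
there is no exceptional pair with sum $d$, then $\{1,d-1\}$ and $\{2,d-2\}$ give two
classes. Otherwise $d$ is odd and prime to $p$. For $d=5$ both pairs are then
exceptional. For $d\ge7$ exactly one of the $(d-1)/2\ge3$ pairs is exceptional, so the
others give at least two classes.
\end{proof}

\subsection{Surfaces of Frobenius type}

\begin{prop}\label{frob}
Let $p>0$ be arbitrary.
\begin{enumerate}[(a)]
\item For every $Q$ the action on $V(q,q,Q;\alpha,\beta)$ is unique up to equivalence.
\item The same holds for $V(m,n)$ if $q$ divides $m$ and $n$ and $m+n\le q(q+2)$.
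\item If $q\ge4$, the isomorphism classes of Danilov-Gizatullin surfaces of index
$q(q+2)$ depend on at least $q-3$ parameters.
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition \ref{criterion}. In \eqref{act} we have
$\tilde\xi^{\,q}=\xi^q/(1+\xi^qg(f)^q)$, which is congruent to $\xi^q$ modulo $\xi^{2q}$.
So in (a) the presentation is fixed by $G$.

If $f\in\kk[\xi^q]$, then the non-constant terms of $g$ affect $\tilde\xi^{\,q}$ only in
orders $\ge q(q+2)$. Hence for $q\mid d$ and $d\le q(q+2)$ the group $G$ acts on
$E_d\cap\kk[\xi^q]$ through $\GL_2$. For $d=q(q+2)$ this space has dimension $q+1$, which
gives (c). If an element of $\GL_2$ takes $\kk\xi^n$ to $\kk\xi^{n'}$, then by conjugacy of
maximal tori in the stabilizer it can be chosen to normalize the diagonal torus. So
$n'\in\{n,m\}$, which gives (b).
\end{proof}

\subsection{$\A^1$-fibrations on non-special surfaces}

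The last assertion of \cite[Theorem 1.0.1]{FKZ5}, which rests on Proposition 6.4.1 there,
allows at most two conjugacy classes of $\A^1$-fibrations $V\to\A^1$ on a non-special
surface. The following surfaces have to be added to its list of exceptions. An example is
$D_+=-\frac12[0]$, $D_-=\frac13[0]-[1]$.

\begin{prop}
In any characteristic, a smooth surface as in \eqref{N} with $d_++d_-\ne0$ has at least
three conjugacy classes of $\A^1$-fibrations over $\A^1$.
\end{prop}

\begin{proof}
By \ref{standard}(a), conjugate fibrations of standard completions have the same weighted
degenerate fiber. We compare the feathers attached to the last boundary component.

In the completion \ref{equiv} the fiber over $0$ is a chain $B_++O_++O_-+B_-$. By
\ref{fibers} we may assume that $O_-^2=-1$ and $O_+^2\le-2$. A count of Picard numbers
shows that each standard completion has $r+1$ feathers. In the left one these are the
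curves $F_1,\dots,F_r$ attached to $C_t=C_-$, and $O_-$, attached to $C_N$. In the right
one the only feather attached to the last component is $O_+$. This gives two classes.

Let $(x,y)$ be coordinates of the left completion. The curve $O_+$ is a section of $x$
disjoint from $C_1$, so we may assume that $y=0$ on it. After contracting the $F_i$, the
fiber $x=0$ is a chain $C_2+\dots+C_N+O_-$ joining $C_1$ to $O_+$. Its components
therefore give monomial valuations in $x,y$. Along $O_-$ we have $\ord x=1$ and
$\ord y=-O_+^2\ge2$. By \ref{fibers} the chain contains a second $(-1)$-curve, which must
be $C_t$. As $C_t$ has two neighbors in the chain, its multiplicity is at least $2$, and
so is that of each $F_i$. Hence every section of $x:V\to\A^1$ passes through $O_-$, and
$y$ restricts on it to an element of $x^2\kk[x]$.

Now take the standard completion with coordinates $(x,y+x)$, and pass to its reversion. A
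feather attached to the last component of the reversion would be a section of $x$ on
which $y+x$ is constant. There is no such section, so we obtain a third class.
\end{proof}

For the surfaces \eqref{N} over $\mathbb C$ with $d_++d_-=0$, the bound of two classes does
hold, by \cite[Theorem 0.2]{FKZ3}.

\end{document}
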